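# A short proof of Gauss–Newton convergence for phase retrieval from coded diffraction patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wang proved that the spectrally initialized minimum-norm Gauss–Newton method converges, first linearly and then quadratically, from one fixed set of $O(\log^6 n)$ coded diffraction patterns. We give a short proof of their full theorem from three textbook concentration inequalities. It needs no chaos processes, chaining or covering numbers, and it shows that $O(\log^3 n)$ masks suffice. An appendix, not needed for this proof, lowers the number of masks to the optimal $O(\log n)$.

## 1. Introduction

### Setting

Let $n\ge2$ and $m=nL$. The mask entries $d_{\ell j}$, for $1\le\ell\le L$ and $0\le j<n$, are independent copies of a symmetric complex random variable $d$ with

$$\mathbb E d=\mathbb E d^2=0,\qquad \mathbb E|d|^2=1,\qquad \mathbb E|d|^4=2,\qquad |d|\le M. \tag{1}$$

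For $0\le k<n$, put

$$a_{\ell k}=(d_{\ell j}e^{2\pi ijk/n})_j\in\mathbb C^n,\qquad Av=(a_{\ell k}^*v)_{\ell,k}\in\mathbb C^m.$$

We write $\|\cdot\|$ for Euclidean and operator norms. On measurement vectors, all operations are entrywise and we use the **normalized** norms $\|u\|_p=(m^{-1}\sum|u_{\ell k}|^p)^{1/p}$.

A fixed signal $x\in\mathbb C^n\setminus\{0\}$ is observed through $y=|Ax|^2+\xi$, where $\xi\in\mathbb R^m$. Let

$$Y=\frac1m\sum_{\ell,k}y_{\ell k}a_{\ell k}a_{\ell k}^*,\qquad \lambda=\frac1m\sum_{\ell,k}y_{\ell k},\qquad J_zv=2\operatorname{Re}(\overline{Az}\,Av),$$

and let $v_0$ be a unit leading eigenvector of $Y$. The algorithm is

$$z_0=\sqrt\lambda\,v_0,\qquad z_{t+1}=z_t-J_{z_t}^\dagger\big(|Az_t|^2-y\big).$$

The pseudoinverse refers to the real inner product $\langle u,v\rangle=\operatorname{Re}(u^*v)$. With $\operatorname{dist}(z,x)=\min_\theta\|z-e^{i\theta}x\|$, the relative error and the relative root-mean-square noise are

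$$\epsilon_t=\operatorname{dist}(z_t,x)/\|x\|,\qquad \eta=\|\xi\|_2/\|x\|^2.$$

### Known results

**Theorem A** (Huang and Wang [HW, Theorem 4.1]). *For each $\beta>0$ there are $C,c>0$, depending only on $M$ and $\beta$, with the following property. If $L\ge C\log^6m$, then with probability at least $1-m^{-\beta}$, simultaneously for all $\xi$ with $\|\xi\|_\infty\le c\|x\|^2\log^{-5/2}m$:*

1. *$\epsilon_0\le C\log^{-5/2}m$.*
2. *$\epsilon_{t+1}\le\frac{15}{16}\epsilon_t+\eta$ for all $t\ge0$.*
3. *If also $\eta\le1/(512M^2\sqrt n)$, there is a deterministic $T\le C\log(en)$ such that, for all $t\ge T$,*
$$\epsilon_t\le\frac1{16M^2\sqrt n},\qquad \epsilon_{t+1}\le2M^2\sqrt n\,\epsilon_t^2+\eta.$$

The proof in [HW] is the only one I know. Its main ingredient is a uniform bound on the energy of small sets of rows of $A$. Cai, Jin, Wu and Xia [CJWX] proved a similar bound. Both papers derive it from the theorem of Krahmer, Mendelson and Rauhut on suprema of chaos processes [KMR].

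For recovery by semidefinite programming, the sufficient number of masks was lowered from $O(\log^4n)$ [CLS] to $O(\log^2n)$ [GKK], and then to $O(\log n)$ [HL].

### What is new

We prove the following stronger statement by a shorter argument.

**Theorem 1.** *For each $\beta>0$ there are $c_0\in(0,\frac12]$ and $C_0\ge1$, depending only on $M$ and $\beta$, with the following property. Suppose that*

$$0<r\le c_0/\log m,\qquad L\ge C_0r^{-2}\log m.$$

*Then with probability at least $1-m^{-\beta}$, simultaneously for all $\xi$ with $\|\xi\|_\infty\le r\|x\|^2/(10M^2)$ and all $t\ge0$,*

$$\epsilon_t\le r,\qquad \epsilon_{t+1}\le\min\{0.9\,\epsilon_t,\ M^2\sqrt n\,\epsilon_t^2\}+\eta.$$

**Deduction of Theorem A.** Take $r=\frac12c_0\log^{-5/2}m$. The hypotheses become those of Theorem A, and parts 1 and 2 follow. Iterating gives $\epsilon_t\le0.9^t+10\eta$, so part 3 holds with $T=\lceil10\log(32M^2\sqrt n)\rceil$. ∎

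The choice $r=c_0/\log m$ requires only $L\ge C\log^3m$.

From [HW] we keep the idea of discarding the rows on which the current error is large. The three main steps simplify as follows.

| Step | In [HW] | Here |
|---|---|---|
| Small sets of rows | Chaos-process theorem, entropy integral, two covering estimates, Maurey's method, McDiarmid's inequality | Convex concentration and a union bound over 0–1 vectors (Lemma 1) |
| Estimates at $x$ | Matrix Bernstein, plus an injectivity theorem imported from [GKK] | One matrix Bernstein estimate (Lemma 2) |
| Contraction | Horizontal coordinates, block normal equations, a Kantorovich-type matrix inequality | One reflection identity (Lemma 3) |

Lemma 1 balances the flatness of a vector against the number of possible supports. Cherapanamjeri and Nelson [CN] used this balance for Hadamard transforms with Gaussian diagonals, together with nets and a multiscale conditioning argument. Our quantity is a seminorm, so 0–1 vectors are enough. The truncation technique in Lemma 2 is standard in this subject [GKK, HL, HW].

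## 2. Preliminaries

By scaling, assume $\|x\|=1$. Put $b=\beta+3$. Constants $C,c>0$ depend only on $M$ and $\beta$, and may change from line to line. Note that $M\ge1$.

We use three standard inequalities.

**Hoeffding** [H]. If $Z_j$ are independent, real and centered, with $|Z_j|\le\alpha_j$, then
$$\mathbb P\Big(\Big|\sum Z_j\Big|>t\Big)\le2\exp\Big(-\frac{t^2}{2\sum\alpha_j^2}\Big).$$

**Talagrand** [Ta, Theorem 2.1.13]. If $Z$ has independent complex coordinates of modulus at most $M$, and $F$ is convex and $\kappa$-Lipschitz in the Euclidean norm, then
$$\mathbb P\big(F(Z)>\mathbb EF(Z)+\kappa t\big)\le Ce^{-ct^2}.$$

**Matrix Bernstein** [Tr, Theorem 1.4]. If $X_1,\dots,X_L$ are independent centered real symmetric $2n\times2n$ matrices with $\|X_\ell\|\le R$ and $\|\mathbb EX_\ell^2\|\le\sigma^2$, then
$$\mathbb P\Big(\Big\|\frac1L\sum X_\ell\Big\|>t\Big)\le4n\exp\Big(-\frac{Lt^2}{2\sigma^2+2Rt}\Big). \tag{2}$$

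Parseval's identity and Cauchy–Schwarz give

$$\frac1n\sum_k|a_{\ell k}^*v|^2=\sum_j|d_{\ell j}v_j|^2,\qquad \|Av\|_2\le M\|v\|,\qquad \|Av\|_\infty\le M\sqrt n\,\|v\|. \tag{3}$$

Fix $a=a_{\ell k}$ and a unit vector $v$. Hoeffding's inequality, applied to real and imaginary parts, gives

$$\mathbb P(|a^*v|>t)\le4e^{-t^2/(4M^2)},\qquad\text{and hence}\qquad \mathbb E|a^*v|^8\le C. \tag{4}$$

By (1), the coordinates of $a$ satisfy $\mathbb E\,a_pa_q\bar a_s\bar a_t=\delta_{ps}\delta_{qt}+\delta_{pt}\delta_{qs}$. So for any $v$, the variable $W=\overline{a^*x}\,a^*v$ has $\mathbb E|W|^2=\|v\|^2+|x^*v|^2$ and $\mathbb EW^2=2(x^*v)^2$. Therefore

$$Q(v):=\mathbb E\|J_xv\|_2^2=2\|v\|^2+6(\operatorname{Re}x^*v)^2-2(\operatorname{Im}x^*v)^2. \tag{5}$$

Finally, $J_z(iz)=0$ for every $z$. Let $H_z=\{v:\operatorname{Im}z^*v=0\}$ be the real orthogonal complement of $iz$. By (5), $Q(v)\le8\|v\|^2$ for all $v$, and $Q(v)\ge2\|v\|^2$ for $v\in H_x$.

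## 3. Small sets of rows carry little energy

**Lemma 1.** *Fix $\gamma\in(0,1]$. With probability at least $1-m^{-b}$, every $v\in\mathbb C^n$ and every set $S$ of at most $\gamma m$ rows satisfy*

$$\|1_SAv\|_2\le C\sqrt{\log m}\,\Big(\gamma^{1/4}+\sqrt{\tfrac{\log m}L}\Big)\|v\|.$$

*Proof.* Let $N(v)=\max_{|S|\le\gamma m}\|1_SAv\|_2$. This is a seminorm in $v$. For fixed $v$, it is also a seminorm in the mask array $(d_{\ell j})\in\mathbb C^m$.

Fix $u\in\{0,1\}^n$ with $s\ge1$ ones. Parseval's identity gives $N(u)^2\le L^{-1}\sum_{\ell,j}|d_{\ell j}|^2$ for every array. Thus $N(u)$ is a convex, $L^{-1/2}$-Lipschitz function of the masks. By Hölder's inequality and (4),

$$\mathbb EN(u)\le\gamma^{1/4}\,\mathbb E\|Au\|_4\le C\gamma^{1/4}\sqrt s.$$

Talagrand's inequality shows that, except with probability $m^{-(b+2)s}$,

$$N(u)\le\rho\sqrt s,\qquad\text{where } \rho=C\Big(\gamma^{1/4}+\sqrt{\tfrac{\log m}L}\Big). \tag{6}$$

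There are at most $n^s$ such vectors $u$. So (6) holds for all 0–1 vectors at once, except with probability $\sum_{s\ge1}m^{-(b+1)s}\le m^{-b}$.

Now let $v$ have nonnegative entries, sorted as $\alpha_1\ge\dots\ge\alpha_n$, and put $\alpha_{n+1}=0$. Then $v=\sum_s(\alpha_s-\alpha_{s+1})u_s$, where $u_s$ is the indicator of the $s$ largest entries. By (6), summation by parts and Cauchy–Schwarz,

$$N(v)\le\rho\sum_s\alpha_s\big(\sqrt s-\sqrt{s-1}\big)\le\rho\sum_s\frac{\alpha_s}{\sqrt s}\le\rho\sqrt{1+\log n}\,\|v\|.$$

For complex $v$, apply this to the positive and negative parts of $\operatorname{Re}v$ and $\operatorname{Im}v$. ∎

## 4. The Jacobian at the signal

For $K\ge1$, let $J^Kv=1_{\{|Ax|\le K\}}J_xv$.

**Lemma 2.** *Fix $K\ge1$. With probability at least $1-m^{-b}$, every $v\in\mathbb C^n$ satisfies*

$$\big|\|J^Kv\|_2^2-Q(v)\big|\le C\Big(\sqrt{\tfrac{\log m}L}+\tfrac{K^2\log m}L+e^{-K^2/(8M^2)}\Big)\|v\|^2.$$

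*Proof.* Put $g=1_{\{|Ax|\le K\}}Ax$. Then $\|J^Kv\|_2^2=L^{-1}\sum_\ell\langle v,B_\ell v\rangle$, where

$$B_\ell v=\frac4n\sum_k\langle g_{\ell k}a_{\ell k},v\rangle\,g_{\ell k}a_{\ell k}.$$

The $B_\ell$ are independent symmetric operators on $\mathbb C^n\cong\mathbb R^{2n}$. Orthogonality of the Fourier vectors gives

$$\|B_\ell v\|^2\le\frac{16M^2}n\sum_k|g_{\ell k}|^4\,|a_{\ell k}^*v|^2. \tag{7}$$

With (3), this yields $\|B_\ell\|\le4M^2K^2$. With (4) and Cauchy–Schwarz, it yields $\mathbb E\|B_\ell v\|^2\le C\|v\|^2$, that is, $\|\mathbb EB_\ell^2\|\le C$. So (2) applies to $B_\ell-\mathbb EB_\ell$ with $R=CK^2$ and $\sigma^2=C$. This gives the first two error terms.

The third term is the truncation bias. For unit $v$, Cauchy–Schwarz and (4) give

$$0\le Q(v)-\mathbb E\|J^Kv\|_2^2\le4\max_{\ell,k}\mathbb E\Big[|a_{\ell k}^*x|^2|a_{\ell k}^*v|^2\,1_{\{|a_{\ell k}^*x|>K\}}\Big]\le Ce^{-K^2/(8M^2)}.\qquad∎$$

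## 5. One Gauss–Newton step

This section is deterministic.

**Lemma 3.** *Let $0<r\le1/(200M^2)$ and $\gamma=(200M^2r)^2$. Suppose that*

- *(a) $\|J_xv\|_2\le3\|v\|$ for all $v$;*
- *(b) $\|1_{S^c}J_xv\|_2\ge1.25\|v\|$ for all $v\in H_x$ and all $S$ with $|S|\le\gamma m$.*

*If $\epsilon=\operatorname{dist}(z,x)\le r$, then $z_+=z-J_z^\dagger(|Az|^2-y)$ satisfies*

$$\operatorname{dist}(z_+,x)\le\min\{0.9\,\epsilon,\ M^2\sqrt n\,\epsilon^2\}+\|\xi\|_2.$$

*Proof.* The step commutes with multiplication by a global phase, so assume $x^*z>0$. Then $h=z-x$ lies in $H_z$, has norm $\epsilon$, and satisfies $J_z=J_x+J_h$.

*Invertibility.* Let $S=\{|Ah|>1/(200M)\}$. By (3) and Markov's inequality, $|S|\le\gamma m$. Also by (3),

$$\|1_{S^c}J_hv\|_2\le0.01\|v\|\qquad\text{for all }v. \tag{8}$$

If $v\in H_z$, then $\tau=\operatorname{Im}x^*v=-\operatorname{Im}h^*v$ has $|\tau|\le\|v\|/200$. Apply (b) to $v-i\tau x\in H_x$, which has the same image as $v$ under $J_x$. Together with (8), this gives

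$$\|1_{S^c}J_zv\|_2\ge(1.25\cdot0.995-0.01)\|v\|\ge1.2\|v\|\qquad(v\in H_z). \tag{9}$$

Hence $\ker J_z=\mathbb R\,iz$ and $J_z^\dagger J_zh=h$. Moreover, $J_z^\dagger$ maps into $H_z$, and $\|J_z^\dagger u\|\le\|u\|_2$ for all $u\in\mathbb R^m$.

*The quadratic bound.* Since $|Az|^2-y=J_zh-|Ah|^2-\xi$, we have

$$z_+-x=w+J_z^\dagger\xi,\qquad\text{where } w=J_z^\dagger|Ah|^2.$$

The noise term has norm at most $\|\xi\|_2$. By (3), $\|w\|\le\|Ah\|_\infty\|Ah\|_2\le M^2\sqrt n\,\epsilon^2$.

*The linear bound.* Let $P=J_zJ_z^\dagger$, the orthogonal projection onto the range of $J_z$. Applying $P$ to $2|Ah|^2=J_zh-J_xh$ gives $2J_zw=J_zh-PJ_xh$. Therefore

$$J_z(4w-h)=J_hh+(I-2P)J_xh.$$

The reflection $I-2P$ is an isometry, and $4w-h\in H_z$. Restrict the identity to $S^c$ and use (9), (8) and (a) to get

$$1.2\,\|4w-h\|\le0.01\,\epsilon+3\,\epsilon.$$

Thus $\|w\|\le\frac14(1+3.01/1.2)\,\epsilon\le0.9\,\epsilon$. ∎

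## 6. Proof of Theorem 1

Fix a constant $K_0\ge1$ for which the term $Ce^{-K_0^2/(8M^2)}$ in Lemma 2 is at most $1/9$. Put $K_1^2=8M^2(b+1)\log m$ and $\gamma=(200M^2r)^2$. The hypotheses give

$$\gamma^{1/4}\sqrt{\log m}\le C\sqrt{c_0},\qquad \frac{\log m}L\le\frac{r^2}{C_0},\qquad \frac{\log^2m}L\le\frac{c_0r}{C_0}.$$

Choose $c_0$ small and then $C_0$ large. Then $r\le1/(200M^2)$, and each of the following events fails with probability at most $m^{-b}$.

- **(E1)** $\|1_SAv\|_2\le\|v\|/(24K_0)$ for all $v$ and all $|S|\le\gamma m$. This follows from Lemma 1.
- **(E2)** $\|J^{K_0}v\|_2^2\ge Q(v)-\frac29\|v\|^2$ for all $v$. This follows from Lemma 2.
- **(E3)** $\big|\|J^{K_1}v\|_2^2-Q(v)\big|\le\frac r8\|v\|^2$ for all $v$. This follows from Lemma 2, since $e^{-K_1^2/(8M^2)}\le1/L$.
- **(E4)** $\|Ax\|_\infty\le K_1$. This follows from (4) and a union bound.
- **(E5)** $\big|\|Ax\|_2^2-1\big|\le r/8$. This follows from Hoeffding's inequality, since by (3), $\|Ax\|_2^2$ is an average of $L$ independent mean-one variables in $[0,M^2]$.

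All five hold with probability at least $1-5m^{-b}\ge1-m^{-\beta}$, and none involves $\xi$. Work on their intersection. By (E3) and (E4),

$$\big|\|J_xv\|_2^2-Q(v)\big|\le\tfrac r8\|v\|^2\qquad\text{for all }v. \tag{10}$$

*Hypotheses of Lemma 3.* Condition (a) follows from (10) and $Q(v)\le8\|v\|^2$. For (b), let $v\in H_x$ and $|S|\le\gamma m$. By (E1), (E2) and $Q(v)\ge2\|v\|^2$,

$$\|1_{S^c}J_xv\|_2\ge\|J^{K_0}v\|_2-2K_0\|1_SAv\|_2\ge\big(\tfrac43-\tfrac1{12}\big)\|v\|=1.25\|v\|.$$

*Initialization.* We have

$$(J_xv)^2+(J_x(iv))^2=4|Ax|^2|Av|^2,\qquad Q(v)+Q(iv)=4\,v^*(I+xx^*)v.$$

So (10), (3) and (E5) give

$$\|Y-I-xx^*\|\le\tfrac r{16}+M^2\|\xi\|_\infty\le\tfrac r4,\qquad |\lambda-1|\le\tfrac r8+\|\xi\|_\infty\le\tfrac r4.$$

In particular $\lambda>0$, and the top eigenvalue of $Y$ satisfies $\mu\ge x^*Yx\ge7/4$. Put $\Pi=I-xx^*$. Then $(\mu-1)\Pi v_0=\Pi(Y-I-xx^*)v_0$, so $\|\Pi v_0\|\le r/3$. Since $\operatorname{dist}(v_0,x)^2=2-2|x^*v_0|\le2\|\Pi v_0\|^2$,

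$$\epsilon_0\le\operatorname{dist}(v_0,x)+|\sqrt\lambda-1|\le\tfrac{\sqrt2}3r+\tfrac14r<r.$$

*Induction.* If $\epsilon_t\le r$, Lemma 3 gives the claimed recursion. As $\eta\le r/10$, it also gives $\epsilon_{t+1}\le r$. ∎

This completes the proofs of Theorem 1 and Theorem A.

---

## Appendix. The optimal number of masks

Nothing above depends on this appendix.

**Theorem 2.** *Theorem 1 remains true, with other constants, when $r\le c_0/\log m$ is weakened to $r\le c_0$.*

Thus $O(\log n)$ masks suffice, with a constant radius and a constant relative noise level. This answers the question in [HW, Section 8] about reducing the fixed-data mask exponent.

The order $\log n$ is necessary under (1), by an erasure argument as in [GKK, HL]. Let $d=0$ with probability $1/2$, and otherwise let $d$ be uniform on $\sqrt2\{\pm1,\pm i\}$. If $L\le\log_2n$, then with probability at least $1-1/e$ some coordinate of the signal is erased by every mask.

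In Section 6, the stronger restriction on $r$ was needed only to obtain (E1) and (10). So Theorem 2 follows from the next two lemmas.

**Lemma 4.** *Lemma 1 holds without the leading factor $\sqrt{\log m}$.*

*Proof.* The argument is in the spirit of Marton's coupling method for concentration [Ma].

Let $V$ be the set of vectors in the unit ball with coordinates in $(2n)^{-1}(\mathbb Z+i\mathbb Z)$. Rounding toward zero shows that $V$ is a $\frac12$-net of the ball, so $\sup_{\|v\|\le1}N(v)\le2\max_VN$. Let $v\in V$ be the random maximizer, with ties broken by a fixed rule.

Let $\Omega$ be any event with $\mathbb P(\Omega)\ge m^{-b}$, and write $\mathbb E'=\mathbb E[\,\cdot\mid\Omega]$. It suffices to prove

$$\mathbb E'N(v)\le C\Big(\gamma^{1/4}+\sqrt{\tfrac{\log m}L}\Big). \tag{11}$$

Indeed, the event that $N(v)$ exceeds the right side must then have probability less than $m^{-b}$.

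*Decomposition.* Order the coordinates so that $\alpha_s=v_{j_s}$ has nonincreasing modulus, and put $w_s=(j_s,\alpha_s)$. Each $w_s$ takes at most $n(4n+1)^2\le m^8$ values. Let $u_j=(\bar d_{\ell j})_\ell\in\mathbb C^L$ and

$$\mu_s=\mathbb E'\big[u_{j_s}\mid w_1,\dots,w_s,\ u_{j_1},\dots,u_{j_{s-1}}\big].$$

Fix a version of $\mu_s$ that is a bounded Borel function of the conditioning variables. Write $Av=p+q$, where

$$p_{\ell k}=\sum_s\alpha_s(u_{j_s}-\mu_s)_\ell\,e^{-2\pi ij_sk/n},\qquad q_{\ell k}=\sum_s\alpha_s(\mu_s)_\ell\,e^{-2\pi ij_sk/n}.$$

Then $N(v)\le\gamma^{1/4}\|p\|_4+\|q\|_2$.

*The martingale part.* Conditionally on $\Omega$, each $p_{\ell k}$ is a sum of martingale differences $\Delta_s$ with $\sum|\Delta_s|^2\le4M^2$. Burkholder's inequality [Bu] states that $\mathbb E'|\sum\Delta_s|^4\le C\,\mathbb E'(\sum|\Delta_s|^2)^2$. Hence $\mathbb E'\|p\|_4\le C$.

*The drift.* Put

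$$Z_s=2\langle\mu_s,u_{j_s}\rangle-\|\mu_s\|^2,\qquad \Lambda=\max_s\frac{(Z_1+\dots+Z_s)_+}s.$$

Use Parseval's identity, then the definition of $\mu_s$, then summation by parts with the nonincreasing weights $|\alpha_s|^2$, whose sum is at most 1. This gives

$$L\,\mathbb E'\|q\|_2^2=\mathbb E'\sum_s|\alpha_s|^2\|\mu_s\|^2=\mathbb E'\sum_s|\alpha_s|^2Z_s\le\mathbb E'\Lambda.$$

To bound $\Lambda$, substitute a deterministic sequence $w=(w_1,\dots,w_s)$ with distinct indices into the formulas for $Z_1,\dots,Z_s$. Call the results $Z_1^w,\dots,Z_s^w$. Under the original law the $u_j$ are independent, and Hoeffding's lemma [H] gives $\mathbb Ee^{\langle\mu,u_j\rangle/M^2}\le e^{\|\mu\|^2/(2M^2)}$ for fixed $\mu$. Integrating out $u_{j_s},\dots,u_{j_1}$ in turn yields

$$\mathbb E\exp\Big(\frac{Z_1^w+\dots+Z_s^w}{2M^2}\Big)\le1.$$

Markov's inequality and a union bound over $s$ and $w$ now give, for $t>0$,

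$$\mathbb P(\Lambda>t\mid\Omega)\le m^b\sum_{s\ge1}\big(m^8e^{-t/(2M^2)}\big)^s.$$

Hence $\mathbb E'\Lambda\le C\log m$, which proves (11). ∎

**Lemma 5.** *If $L\ge\log m$, then with probability at least $1-m^{-b}$, every $v$ satisfies*
$$\big|\|J_xv\|_2^2-Q(v)\big|\le C\sqrt{\tfrac{\log m}L}\,\|v\|^2.$$

*Proof.* We use two further standard facts.

- Bonami's inequality [O, Theorem 9.21]: a polynomial $f$ of degree at most $D$ in independent uniform signs satisfies $(\mathbb E|f|^q)^{2/q}\le(q-1)^D\,\mathbb E|f|^2$ for $q\ge2$. The complex-valued case follows from the real case by Minkowski's inequality.
- Inequality (2) also holds if its two norm assumptions are replaced by $\|\mathbb EX_\ell^p\|\le\frac12p!\,R^{p-2}\sigma^2$ for all integers $p\ge2$ [Tr, Theorem 6.2].

Let $B$ be the operator $B_\ell$ of Lemma 2 with $K=\infty$, and let $X=B-\mathbb EB$. By (5), $\|\mathbb EB\|\le8$.

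By symmetry, we may multiply the mask entries by independent uniform signs $\zeta_j$ without changing their law. Fix $v$ and an integer $p\ge1$, and put $u=X^{p-1}v$. The matrix entries of $X$ have degree at most 4 in $\zeta$. So for $a=a_{\ell k}$, the polynomial $a^*u$ has degree at most $4p$. The Hölder and Bonami inequalities give

$$\begin{aligned}\mathbb E_\zeta|a^*x|^4|a^*u|^2&\le\big(\mathbb E_\zeta|a^*x|^{4p+4}\big)^{\frac1{p+1}}\big(\mathbb E_\zeta|a^*u|^{2+2/p}\big)^{\frac p{p+1}}\\&\le(4p+3)^2M^4\,(1+2/p)^{4p}\,\mathbb E_\zeta|a^*u|^2\\&\le Cp^2\,\mathbb E_\zeta|a^*u|^2.\end{aligned}$$

By (7) and (3), $\mathbb E\|Bu\|^2\le Cp^2\,\mathbb E\|u\|^2$. Therefore $\mathbb E\|X^pv\|^2\le(Cp)^2\,\mathbb E\|X^{p-1}v\|^2$. Induction and Jensen's inequality give $\|\mathbb EX^p\|\le C^pp!$. So (2) holds with constant $R$ and $\sigma$, which proves the lemma. ∎

## References

[Bu] D. L. Burkholder, Martingale transforms, *Ann. Math. Statist.* 37 (1966), 1494–1504.

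[CJWX] J.-F. Cai, Z. Jin, T. Wu and R. Xia, Stable recovery and benign overparameterized landscapes for phase retrieval from coded diffraction patterns, arXiv:2609.30825 (2026).

[CLS] E. J. Candès, X. Li and M. Soltanolkotabi, Phase retrieval from coded diffraction patterns, *Appl. Comput. Harmon. Anal.* 39 (2015), 277–299.

[CN] Y. Cherapanamjeri and J. Nelson, Uniform approximations for randomized Hadamard transforms with applications, arXiv:2203.01599 (2022).

[GKK] D. Gross, F. Krahmer and R. Kueng, Improved recovery guarantees for phase retrieval from coded diffraction patterns, *Appl. Comput. Harmon. Anal.* 42 (2017), 37–64.

[H] W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

[HL] G. Huang and S. Li, PhaseLift for coded diffraction patterns: optimal sampling rate, arXiv:2608.02450 (2026).

[HW] M. Huang and T. Wang, The Gauss–Newton method for phase retrieval from coded diffraction patterns, arXiv:2610.18021 (2026).

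[KMR] F. Krahmer, S. Mendelson and H. Rauhut, Suprema of chaos processes and the restricted isometry property, *Comm. Pure Appl. Math.* 67 (2014), 1877–1904.

[Ma] K. Marton, A simple proof of the blowing-up lemma, *IEEE Trans. Inform. Theory* 32 (1986), 445–446.

[O] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[Ta] T. Tao, *Topics in Random Matrix Theory*, American Mathematical Society, 2012.

[Tr] J. A. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012), 389–434.
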